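\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\zb}{\bar z}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Convexity of the energy function at critical points]
{A short proof of the convexity of the energy function at its critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map of non-zero degree from a closed surface $\Sigma$ to a closed hyperbolic
surface defines, through its harmonic representatives, an energy function on
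the Teichm\"uller space of $\Sigma$. Kim, Wan and Zhang proved that this
function is convex at each critical point, and strictly convex there if the
differential of the harmonic map has no zero. We derive their theorem from one
algebraic identity, a first-order Taylor expansion and one application of
Stokes' theorem. The same argument gives their corollary on covering maps and
shows that the hypothesis for strict convexity is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The energy of harmonic maps gives natural functions on Teichm\"uller space, and
their Hessians are closely tied to its geometry. For maps homotopic to the
identity, the Hessian at the minimum is a multiple of the Weil--Petersson
metric. This is due to Wolf \cite{Wolf} when the target varies and to Tromba
\cite[Theorem 3.1.3]{Tromba} when the domain varies. For a varying domain and a
target of non-positive Hermitian sectional curvature, Toledo \cite{Toledo}
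showed that the energy is plurisubharmonic.

Let $\Sigma$ and $S$ be closed connected oriented surfaces of genus at least
two, and fix a hyperbolic metric on $S$ and a smooth map $u_0:\Sigma\to S$ of
non-zero degree. For $t$ in the Teichm\"uller space $\T$ of $\Sigma$, let $E(t)$
be the energy of the harmonic map $u_t:(\Sigma,t)\to S$ homotopic to $u_0$.
Convexity (strict convexity) of $E$ at a critical point means that its Hessian
there is positive semi-definite (positive definite). The purpose of this note
is to give a short proof of the following results of Kim, Wan and Zhang
\cite[Theorem 0.1, Corollary 0.2]{KWZ}; see also \cite{KWZ2}.

\begin{thm}\label{main}
The function $E$ is convex at every critical point $t_0\in\T$. It is strictly
convex at such a point if $du_{t_0}$ vanishes nowhere.
\end{thm}

\begin{cor}\label{cover}
If $u_0$ is a smooth covering map, then $E$ has exactly one critical point
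$t_0$, its minimum. The hyperbolic metric of $t_0$ is the pull-back by $u_{t_0}$
of that of $S$, the energy density of $u_{t_0}$ is identically $1$, and the
Hessian of $E$ at $t_0$ is four times the Weil--Petersson metric.
\end{cor}

The proof in \cite{KWZ} computes the second derivative of $E$ at an arbitrary
point, starting from the second-order expansion of the hyperbolic metrics along
a Weil--Petersson geodesic. It linearizes the harmonic map equation, compares
the Green operator of the Jacobi operator with that of a Hodge Laplacian, and
then specializes to a critical point. Two shortcuts are already available.
First, critical points are global minima (see \cite[Section 1]{KW} and
\cite{DT}), which gives the first assertion of Theorem \ref{main} but not the
second. Secondly, the energy function of a covering equals that of the identity
class for the pulled-back metric \cite[Lemma 2.3]{KWZ3}. This reduces the second
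assertion to Tromba's theorem, in which the second variation still has to be
computed. The proof below assumes none of these results, and it includes
Tromba's formula as a special case.

The method is to subtract the topological part of the energy before
differentiating. Suppose that $\deg u_0>0$, and deform the complex structure so
that $dz+s\mu\,d\zb$ has type $(1,0)$. The energy of any map $f$ homotopic to
$u_0$ is then
\[
\deg u_0\cdot\Area(S)
+2\int_\Sigma\rho^2(f)\,\frac{|f_{\zb}-s\mu f_z|^2}{1-s^2|\mu|^2}\,dx\,dy,
\]
where $\rho^2|dv|^2$ is the metric of $S$. At a critical point the harmonic map
$u$ is holomorphic, so the expression being squared vanishes at $s=0$. The
Hessian is therefore $4\|\dbar V-\mu\,\partial u\|^2$, where $V$ is the velocity
of the family of harmonic maps. We never need to know what $V$ is: if this norm
is zero and $\partial u$ has no zero, then $\mu=\dbar(V/\partial u)$ is a trivial
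deformation. No geodesic, connection, curvature tensor or Green operator
appears in the computation.

The underlying ideas have a history. The splitting of the energy into a
topological term and a $\dbar$-energy is classical \cite{Lich}. Wolf \cite{Wolf}
used it to find the Hessian at the identity map for a varying target (see also
\cite[Theorem 4.3]{Huang}), and our second variation adapts his argument to a
varying domain and an arbitrary holomorphic map. A similar square measures the
difference between the second variations of energy and area in the work of
Ejiri and Micallef \cite{EM}. Conformality at critical points goes back to
Sacks--Uhlenbeck \cite{SU} and Schoen--Yau \cite{SY}; we include a direct proof.

Section \ref{sec1} sets up the notation and states the background facts.
Section \ref{sec2} proves the identity above and reads off the two derivatives.
Section \ref{sec3} proves Theorem \ref{main} and Corollary \ref{cover}, and
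determines the nullity of the Hessian when there are branch points.

\section{Preliminaries}\label{sec1}

We recall here the standard facts that make $E$ a smooth function on a smooth
manifold. They are the only results on harmonic maps and Teichm\"uller space
that we use.

\subsection{The energy function}\label{sec1.1}

Replacing $S$ by its conjugate Riemann surface changes neither the harmonic
maps nor their energies. We therefore assume throughout that $\deg u_0>0$.
Write the metric of $S$ as $\rho^2|dv|^2$ in a holomorphic coordinate $v$, and
let $\omega=\rho^2\frac i2dv\wedge d\bar v$ be its area form. Every smooth map
$f$ homotopic to $u_0$ satisfies
\begin{equation}\label{degree}
\int_\Sigma f^*\omega=A:=\deg u_0\cdot\Area(S)>0.
\end{equation}

Let $X$ be $\Sigma$ with a complex structure, with holomorphic coordinate
$z=x+iy$ and hyperbolic metric $\lambda^2|dz|^2$. In local formulas we write $f$
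for $v\circ f$. The energy of $f:X\to S$ is
\[
\int_\Sigma\rho^2(f)\bigl(|f_z|^2+|f_{\zb}|^2\bigr)\,dx\,dy .
\]
Its critical points are the harmonic maps, that is, the solutions of
\begin{equation}\label{harmonic}
u_{z\zb}+\frac{2\rho_v}{\rho}(u)\,u_zu_{\zb}=0 .
\end{equation}
The target is negatively curved, and a map of non-zero degree cannot have its
image in a point or a closed geodesic. Hence there is exactly one harmonic map
$X\to S$ homotopic to $u_0$, and it minimizes the energy in its homotopy class
\cite{ES,Hartman}. For a smooth family of complex structures, these maps are
jointly smooth in the parameter and the point of $\Sigma$ \cite{EL}. Their
energy defines the smooth function $E$ on $\T$, the space of complex structures
on the oriented surface $\Sigma$ modulo diffeomorphisms homotopic to the
identity.

\subsection{Curves in Teichm\"uller space}\label{sec1.2}

Let $X$ represent $t_0\in\T$, and let $\mu=\mu(z)\,d\zb\otimes\partial_z$ be a
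smooth Beltrami differential on $X$. For small real $s$, let $X_s$ be the complex
structure whose $(1,0)$-forms are the multiples of $dz+s\mu\,d\zb$. Then
$s\mapsto[X_s]$ is a smooth curve through $t_0$. Its initial velocity is the
Dolbeault class $[\mu]$ in $H^1(X,T_X)=T_{t_0}\T$, where $T_X$ is the holomorphic
tangent bundle. Every tangent vector has a unique representative
$\mu=\bar q/\lambda^2$ with $q\,dz^2$ a holomorphic quadratic differential, and
for this representative the Weil--Petersson norm is defined by
$\|\mu\|^2_{\mathrm{WP}}=\int_\Sigma|\mu|^2\lambda^2\,dx\,dy$. See \cite{IT} for
these facts.

If $t_0$ is a critical point, the second derivative of $E$ along a curve through
$t_0$ depends only on the velocity of the curve. Thus
\[
\Hess E(\mu):=\frac{d^2}{ds^2}\Big|_{s=0}E([X_s])
\]
is also the second derivative along the Weil--Petersson geodesic with velocity
$[\mu]$, which is the quantity studied in \cite{KWZ}.

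\section{Variations of the energy function}\label{sec2}

We keep $t_0$, $X$, $\mu$ and $X_s$ as above. Let $E_s(f)$ be the energy of
$f:X_s\to S$, let $u^s:X_s\to S$ be the harmonic map homotopic to $u_0$, and put
$u=u^0=u_{t_0}$. Thus $E([X_s])=E_s(u^s)$.

\subsection{An identity for the energy}

\begin{lem}\label{lem}
For every smooth map $f$ homotopic to $u_0$,
\begin{equation}\label{identity}
E_s(f)=A+2\int_\Sigma\rho^2(f)\,
\frac{|f_{\zb}-s\mu f_z|^2}{1-s^2|\mu|^2}\,dx\,dy .
\end{equation}
\end{lem}

\begin{proof}
Put $\theta=dz+s\mu\,d\zb$, and let $df=a\theta+b\bar\theta$ be the decomposition
of $df$ into types on $X_s$. The integrand of $E_s(f)$ and the form $f^*\omega$
are, respectively,
\[
\rho^2(f)\bigl(|a|^2+|b|^2\bigr)\tfrac i2\theta\wedge\bar\theta
\qquad\text{and}\qquad
\rho^2(f)\bigl(|a|^2-|b|^2\bigr)\tfrac i2\theta\wedge\bar\theta .
\]
Here $\frac i2\theta\wedge\bar\theta=(1-s^2|\mu|^2)\,dx\wedge dy$, and the
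relation $\theta\wedge df=b\,\theta\wedge\bar\theta$ gives
$b=(f_{\zb}-s\mu f_z)/(1-s^2|\mu|^2)$. Subtract the two forms, integrate, and use
\eqref{degree}.
\end{proof}

Taking $s=0$ and $X$ arbitrary, we see that $E(t)\ge A$ for all $t\in\T$, with
equality exactly when $u_t$ is holomorphic.

\subsection{The first derivative}

\begin{prop}\label{first}
If $t_0$ is a critical point of $E$, then $u$ is holomorphic.
\end{prop}

\begin{proof}
Put $\phi=\rho^2(u)\,u_z\overline{u_{\zb}}$. Then $\phi\,dz^2$ is a smooth
quadratic differential, so we may take $\mu=\bar\phi/\lambda^2$. As $u$ is
harmonic, $\frac{d}{ds}\big|_{s=0}E_0(u^s)=0$. The chain rule and
\eqref{identity} give
\[
0=\frac{d}{ds}\Big|_{s=0}E_s(u^s)=\frac{d}{ds}\Big|_{s=0}E_s(u)
=-4\re\int_\Sigma\mu\phi\,dx\,dy
=-4\int_\Sigma\frac{|\phi|^2}{\lambda^2}\,dx\,dy .
\]
Hence $\phi\equiv0$, that is, $u_zu_{\zb}\equiv0$. The nonlinear term of
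\eqref{harmonic} therefore vanishes, and $u_z$ is a holomorphic function in every
chart. Since $\Sigma$ is connected, either $u_z$ vanishes everywhere or its zeros
are isolated. The first case gives $\int_\Sigma u^*\omega\le0$, contrary to
\eqref{degree}. So $u_{\zb}=0$ on a dense set, and hence on $\Sigma$.
\end{proof}

\subsection{The second derivative}

Suppose that $u$ is holomorphic. Then $L=u^*T_S$ is a holomorphic line bundle on
$X$, and $\partial u=u_z\,dz\otimes\partial_v$ is a holomorphic bundle map
$T_X\to L$. For a smooth section $V=V(z)\,\partial_v$ of $L$, the $L$-valued
$(0,1)$-form $\dbar V-\mu\,\partial u$ has squared norm
\[
\|\dbar V-\mu\,\partial u\|^2
=\int_\Sigma\rho^2(u)\,|V_{\zb}-\mu u_z|^2\,dx\,dy .
\]

\begin{prop}\label{second}
Let $f_s:\Sigma\to S$ be any smooth family of maps with $f_0=u$ holomorphic, and
let $V=\partial_sf_s|_{s=0}$, regarded as a section of $L$. Then
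\begin{equation}\label{expansion}
E_s(f_s)=A+2s^2\,\|\dbar V-\mu\,\partial u\|^2+O(|s|^3).
\end{equation}
\end{prop}

\begin{proof}
Cover $\Sigma$ by finitely many closed coordinate discs, each mapped into a
single chart of $S$ by all $f_s$ with $s$ small. Since $u_{\zb}=0$, Taylor's
formula gives, uniformly on each disc,
\[
(f_s)_{\zb}-s\mu\,(f_s)_z=s\,(V_{\zb}-\mu u_z)+O(s^2),
\qquad
\frac{\rho^2(f_s)}{1-s^2|\mu|^2}=\rho^2(u)+O(|s|).
\]
Insert these into \eqref{identity}.
\end{proof}

\section{Convexity of the energy function}\label{sec3}

We first prove the theorem, then turn to coverings and to maps with branch
points.

\begin{proof}[Proof of Theorem \ref{main}]
Represent a non-zero tangent vector at $t_0$ by $\mu=\bar q/\lambda^2$, with
$q\,dz^2\not\equiv0$ holomorphic. By Proposition \ref{first}, $u$ is holomorphic.
Proposition \ref{second} with $f_s=u^s$ gives
\begin{equation}\label{hessian}
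\Hess E(\mu)=4\,\|\dbar V-\mu\,\partial u\|^2\ge0,
\qquad V=\partial_su^s|_{s=0}.
\end{equation}
This is the first assertion.

If $du$ vanishes nowhere, then $\partial u:T_X\to L$ is an isomorphism, so
$V=u_zY$ for a smooth vector field $Y\partial_z$ on $X$. As $u_z$ is holomorphic,
\begin{equation}\label{factor}
V_{\zb}-\mu u_z=u_z\,(Y_{\zb}-\mu).
\end{equation}
As $q$ is holomorphic, Stokes' theorem for the global $1$-form $qY\,dz$ gives
\begin{equation}\label{stokes}
\int_\Sigma q\,Y_{\zb}\,dx\,dy=0 .
\end{equation}
But $\int_\Sigma q\mu\,dx\,dy=\int_\Sigma|q|^2\lambda^{-2}\,dx\,dy>0$. Hence
$Y_{\zb}\not\equiv\mu$, and $\Hess E(\mu)>0$ by \eqref{hessian} and
\eqref{factor}.
\end{proof}

The uniqueness in Corollary \ref{cover} is obtained in \cite{KWZ} from the
properness of $E$ and Morse theory. The argument below is a variant of the
direct one of Kim and Wan \cite[Theorem 1.2]{KW}, with homotopy lifting in place
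of an auxiliary harmonic map.

\begin{proof}[Proof of Corollary \ref{cover}]
Let $X$ be the complex structure of the hyperbolic metric
$\lambda^2|dz|^2=u_0^*(\rho^2|dv|^2)$, and put $t_0=[X]$. Then $u_0:X\to S$ is a
holomorphic local isometry. So it is the harmonic map $u$, its energy density
$\rho^2(u)|u_z|^2/\lambda^2$ is $1$, and $E(t_0)=A$ is the minimum of $E$.

Let $X'$ represent any critical point. Its harmonic map $u':X'\to S$ is
holomorphic by Proposition \ref{first}. Lift a homotopy from $u_0$ to $u'$ through
the covering $u_0$, starting at the identity of $\Sigma$. The lift ends at a map
$F:X'\to X$ with $u_0\circ F=u'$. This map is holomorphic and homotopic to the
identity. It thus has degree one and is biholomorphic, so $[X']=t_0$.

Finally, let $\mu=\bar q/\lambda^2$ with $q\,dz^2$ holomorphic on $X$. By
\eqref{hessian}--\eqref{stokes},
\[
\Hess E(\mu)=4\int_\Sigma|Y_{\zb}-\mu|^2\lambda^2\,dx\,dy
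=4\|\mu\|^2_{\mathrm{WP}}+4\int_\Sigma|Y_{\zb}|^2\lambda^2\,dx\,dy
\ge4\|\mu\|^2_{\mathrm{WP}} .
\]
For the reverse inequality, the minimizing property of $u^s$ and
\eqref{expansion} with $f_s\equiv u$ give
$E_s(u^s)\le E_s(u)=A+2s^2\|\mu\|^2_{\mathrm{WP}}+O(|s|^3)$.
\end{proof}

The last comparison can be made with any family $f_s$, and this identifies the
Hessian at every critical point.

\begin{prop}\label{nullity}
Let $t_0$ be a critical point of $E$, and let $B$ be the number of zeros of
$\partial u$, counted with multiplicity. Then
\begin{equation}\label{distance}
\Hess E(\mu)=4\min_W\|\dbar W-\mu\,\partial u\|^2,
\end{equation}
where $W$ runs over the smooth sections of $L$. The null space of the Hessian is
a complex subspace of $T_{t_0}\T$ of dimension $B$. In particular, $E$ is strictly
convex at $t_0$ only if $du_{t_0}$ vanishes nowhere.
\end{prop}

\begin{proof}
Each $W$ is the velocity of a smooth family $f_s$ with $f_0=u$, obtained for
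instance from the exponential map of $S$. Since $E_s(u^s)\le E_s(f_s)$, the
expansion \eqref{expansion} gives
$\Hess E(\mu)\le4\|\dbar W-\mu\,\partial u\|^2$, with equality for $f_s=u^s$. This
proves \eqref{distance}.

The null space is therefore the kernel of the map $H^1(X,T_X)\to H^1(X,L)$
induced by $\partial u$. Consider the exact sequence of sheaves
\[
0\longrightarrow T_X\xrightarrow{\ \partial u\ }L\longrightarrow Q
\longrightarrow0 .
\]
The quotient $Q$ is supported on the zeros of $\partial u$, and
$\dim H^0(X,Q)=B$. Also $H^0(X,L)=0$, because $\deg L=\deg u_0\cdot\chi(S)<0$.
The long exact sequence identifies the kernel with $H^0(X,Q)$.
\end{proof}

\begin{rem}
By the Hodge decomposition, the right side of \eqref{distance} equals
$4\|\mathbb H(\mu\,\partial u)\|^2$, where $\mathbb H$ is the harmonic projection.
This is the formula reached in the proof of \cite[Theorem 3.2]{KWZ}. The
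degeneracy caused by branching was observed by Toledo \cite[Remark 2]{Toledo}:
moving a branch value produces a family of holomorphic maps of constant energy.
See also \cite{Tosic} for the kernel of the Levi form of the energy for more
general targets.
\end{rem}

\end{document}
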